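\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\did}{\,\mathrm{d}}
\newcommand{\capacity}{\operatorname{Cap}}
\newcommand{\dimpar}{\dim_{\rm par}}
\newcommand{\frk}[1]{\mathfrak{#1}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[QC implies QI: a short proof]{Quasi-conformal VS quasi-isometric maps of geodesic Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fässler, Le Donne, Nicolussi Golo, Ottazzi, and Pansu proved that the Hausdorff and parabolic dimensions of a non-compact geodesic Lie group are quasi-conformal invariants, and that quasi-conformal maps are quasi-isometries unless the two dimensions coincide.
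We give a short proof of this theorem.
The only geometric results that it quotes are the classical estimates for the volume of balls.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
On some spaces, the infinitesimal condition of quasi-conformality (QC) forces a homeomorphism to be a quasi-isometry (QI).
Bonk, Heinonen, and Koskela \cite[Theorem~9.8]{BHK} showed this for a class of Gromov hyperbolic spaces; see also \cite{Pan21}.
For Lie groups, Fässler, Le Donne, Nicolussi Golo, Ottazzi, and Pansu \cite{FLNOP} showed that it happens whenever the volume of balls has different exponents at small and at large scale.

Their proof follows Ferrand \cite{Fer} in comparing the distance with two conformally invariant gauges.
The comparison uses monotone functions, Lebesgue's straightening lemma, and a Sobolev embedding on spheres.
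The hyperbolic case also uses Pittet's classification of isoperimetric profiles \cite{Pit}, transferred to sub-Finsler metrics by discretization.
The parabolic case also uses quasi-straight sequences, which are obtained from the structure theory of groups of polynomial growth, and the theory of Loewner spaces.
We replace these tools with a few capacity estimates, which we prove directly from the volume of balls.

\subsection{Main results}
A \emph{geodesic Lie group} is a Lie group with a left Haar measure and a left-invariant geodesic distance that induces its topology.
Let $G$ be such a group, non-compact and of Hausdorff dimension $Q$.
Its \emph{parabolic dimension} $\dimpar(G)$ is the infimum of the exponents $p\ge1$ for which all compact sets have zero $p$-capacity.
The group is \emph{strictly parabolic}, \emph{liminal parabolic}, or \emph{hyperbolic} according as $\dimpar(G)$ is less than, equal to, or greater than $Q$.
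As in \cite{FLNOP}, a homeomorphism is \emph{quasi-conformal} if it changes $Q$-capacities by a bounded factor; see Definition~\ref{def:qc}.
The following is the main theorem of \cite{FLNOP}; compare Theorem~8.6 there.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
Let $f:G_1\to G_2$ be a quasi-conformal map between non-compact geodesic Lie groups.
Then the two groups have the same Hausdorff dimension and the same parabolic dimension, hence the same conformal type.
If this type is strictly parabolic or hyperbolic, then $f$ is a quasi-isometry.
\end{theorem}

For completeness, we also derive the principal application given in \cite{FLNOP}.
This last deduction follows that paper.

\begin{theorem}[see Theorem~\ref{thm:nil}]
Two nilpotent geodesic Lie groups that are related by a metrically quasi-conformal map are quasi-isometric.
\end{theorem}

The paper \cite{FLNOP} also has results on isoperimetric profiles and on general metric measure spaces.
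We neither use nor reprove them.
For quasi-conformal invariants in the liminal case, see \cite{PT}.

\subsection{Conformal type and volume growth}
Let $V(r)$ be the volume of a ball of radius $r$, and let $N\le\infty$ be its exponent of growth at infinity.
All our lower bounds for capacities come from integrating an upper gradient over the left translates of a geodesic.
These techniques are known.
Lemma~\ref{lem:segment} is Varopoulos' proof of the Poincaré inequality \cite{Var}, stated like the segment inequality of Cheeger and Colding \cite{CC}.
Lemma~\ref{lem:point} and Proposition~\ref{prop:loewner} adapt the chaining argument of Heinonen and Koskela \cite[Section~5]{HK}.
Lemma~\ref{lem:infinity} iterates the pseudo-Poincaré inequality of Coulhon and Saloff-Coste \cite{CSC}.
It gives the familiar identity $\dimpar(G)=N$ (compare \cite{Tro}) without an isoperimetric inequality.
The main savings come from the next two observations.

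\subsection{QC maps in the hyperbolic conformal type}
In \cite{FLNOP}, the capacity of a continuum is shown to tend to infinity with its diameter.
It is enough to know that continua of diameter at least $1$ have capacity bounded away from zero.
Since small balls have small capacity, a quasi-conformal map is then uniformly continuous, and on a geodesic space this implies a large-scale Lipschitz bound.
This is the classical equicontinuity argument for quasi-conformal maps; see \cite[Section~19]{Vai}.

\subsection{QC maps in the parabolic conformal type}
Suppose that two points at distance $r$ are mapped to two points at distance $R$.
For parabolic groups we show that
\begin{equation}\label{eq:intro}
	\frac{V_1(r)}{r^Q}\asymp\frac{V_2(R)}{R^Q}.
\end{equation}
This relation separates the liminal type from the strict one, and in the strict case it bounds $R$ in terms of $r$.
The underlying inequality, Proposition~\ref{prop:twopoint}, also gives the invariance of the Hausdorff dimension.

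Playing a Loewner estimate in one space against the capacity of an annulus in the other is the usual route to quasisymmetry \cite[Section~4]{HK}.
Fässler, Koskela, and Le Donne \cite{FKL} combined Loewner estimates with a quasi-geodesic line and slow volume growth to rule out quasi-conformal maps.
What we add is the choice of the capacitor.
One plate is a quarter of a geodesic between the two image points, and the other is half of a long geodesic centered at one of them.
Thus no line has to pass near both points, which is the purpose of quasi-straight sequences in \cite{FLNOP}.

\section{Spaces and maps}

Until Section~\ref{subs:nil}, all groups are non-compact geodesic Lie groups.
Such a group $(G,d,\mu)$ is complete, locally compact, and geodesic, so its closed balls $\bar B(x,r)$ are compact and connected.
We write $B(x,r)$ for open balls, $|h|:=d(1,h)$, $V(r):=\mu(B(1,r))$, and $u_B:=\fint_Bu\did\mu$.
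Objects attached to a group $G_j$ carry the index $j$.
The constants implicit in $\lesssim$ and $\asymp$ depend only on the groups and on the numbers $p$ and $K$ below.

We use two classical facts.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1}
$V(r)\asymp r^Q$ for $0<r\le1$, where $Q\ge\dim G$ is the Hausdorff dimension of $G$.
\item\label{V2}
Either $G$ is unimodular and there is an integer $N\ge1$ with $V(r)\asymp r^N$ for $r\ge1$,
or there is $c>0$ with $V(r)\ge ce^{cr}$ for $r\ge1$.
In the second case we set $N:=\infty$.
\end{enumerate}
The first is the volume estimate of \cite{NSW}, which applies because $d$ is sub-Finsler \cite{Ber}; see also \cite{LD}.
The second is due to Guivarc'h \cite{Gui} and Jenkins \cite{Jen}; see also \cite[Section~II.4]{DER}.

For a given exponent $p\in[1,\infty)$, we set
\[
	\theta(r):=\frac{V(r)}{r^p},
	\qquad
	\theta^-(r):=\inf_{0<s\le r}\theta(s).
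\]

A Borel function $g:G\to[0,\infty]$ is an \emph{upper gradient} of $u:G\to\R$ if $|u(x)-u(y)|\le\int_\gamma g$ whenever $\gamma$ is a rectifiable curve from $x$ to $y$.
For $E,F\subset G$, the \emph{capacity} $\capacity_p(E;F)$ is the infimum of $\int_Gg^p\did\mu$ over the upper gradients of measurable functions $u$ with $u\ge1$ on $E$ and $u\le0$ on $F$.
By truncation, we always take $0\le u\le1$.
The capacity of a single set is
\[
	\capacity_p(E):=\inf\{\capacity_p(E;G\setminus C): C\text{ compact}\},
\]
and $G$ is \emph{$p$-parabolic} if this vanishes for all compact $E$.

\begin{definition}\label{def:qc}
Let $Q$ be the Hausdorff dimension of $G_1$.
A homeomorphism $f:G_1\to G_2$ is \emph{quasi-conformal} if there is $K\ge1$ such that
\begin{equation}\label{eq:qc}
	K^{-1}\capacity_Q(E;F)\le\capacity_Q(f(E);f(F))\le K\capacity_Q(E;F),
	\qquad\forall E,F\subset G_1.
\end{equation}
\end{definition}

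Homeomorphisms preserve compactness, so the same bounds hold for the capacities of single sets.
We do not assume that $G_2$ has Hausdorff dimension $Q$.

A bijection $f$ is a \emph{quasi-isometry} if, for some $L\ge1$, both $f$ and $f^{-1}$ send points at distance $r$ to points at distance at most $Lr+L$, for all $r$.
The next lemma is standard.

\begin{lemma}\label{lem:coarse}
Let $f:G_1\to G_2$ be a bijection, and let $\epsilon,M>0$.
Suppose that $f$ and $f^{-1}$ send points at distance at most $\epsilon$ to points at distance at most $M$.
Then $f$ is a quasi-isometry and $N_1=N_2$.
\end{lemma}
\begin{proof}
Subdividing geodesics gives the first claim, with $L=\max\{1,M,M/\epsilon\}$.
A maximal $3L$-separated subset of $B(x,r)\subset G_1$ has at least $V_1(r)/V_1(3L)$ points.
Its image is $2$-separated and lies in $B(f(x),Lr+L)$, so it has at most $V_2(Lr+L+1)/V_2(1)$ points.
Hence $N_1\le N_2$, and we conclude by symmetry.
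\end{proof}

\section{Averages of functions}

In this section $p\in[1,\infty)$, and $u:G\to[0,1]$ is a measurable function with an upper gradient $g\in L^p(G)$.

\subsection{Translates of a geodesic}
For each $h\in G$, choose a constant-speed shortest path $\gamma_h:[0,1]\to G$ from $1$ to $h$, depending on $h$ in a Borel way.
This is possible by the Kuratowski--Ryll-Nardzewski selection theorem \cite[Theorem~12.13]{Kec}: by Arzelà--Ascoli, the set of such paths is compact and upper semicontinuous in $h$.
Let $\ell(x,y)$ be the integral of $g$ along the geodesic $[x,y]:=x\gamma_{x^{-1}y}$.
Then $\ell$ is Borel and
\[
	|u(x)-u(xh)|\le\ell(x,xh)=|h|\int_0^1g(x\gamma_h(t))\did t .
\]
The operator $v\mapsto v(\cdot\,w)$ multiplies $L^p$ norms by a factor $\lambda(w)$, where $\lambda:G\to(0,\infty)$ is a continuous homomorphism, trivial exactly when $G$ is unimodular.
Set $\Lambda(s):=\max_{|w|\le s}\lambda(w)$.
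Minkowski's integral inequality gives
\begin{equation}\label{eq:translate}
	\left(\int_G\ell(x,xh)^p\did\mu(x)\right)^{1/p}\le s\,\Lambda(s)\,\|g\|_p
	\qquad\text{whenever }|h|\le s .
\end{equation}

We call a radius $s>0$ \emph{tame} if $s\le1$ or $N<\infty$.
By \ref{V1} and \ref{V2}, the quantities $V(12s)/V(s/2)$ and $\Lambda(12s)$ are bounded on the set of tame radii.

\begin{lemma}[after Varopoulos]\label{lem:segment}
If $s$ is tame, $s/2\le s'\le s$, and $d(z,z')\le10s$, then
\[
	\fint_{B(z,s)}\fint_{B(z',s')}\ell(x,y)\did\mu(y)\did\mu(x)
	\lesssim\theta(s)^{-1/p}\,\|g\|_{L^p(B(z,13s))}.
\]
\end{lemma}
\begin{proof}
Substitute $y=xh$, so that $|h|<12s$.
The left-hand side is at most
\[
	\frac1{V(s/2)}\int_{B(1,12s)}\fint_{B(z,s)}\ell(x,xh)\did\mu(x)\did\mu(h).
\]
All the geodesics involved lie in $B(z,13s)$, so we may apply \eqref{eq:translate} with $g$ replaced by zero outside this ball.
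With Hölder's inequality, we get the upper bound
\[
	\frac{V(12s)}{V(s/2)}\cdot\frac{12s\,\Lambda(12s)}{V(s)^{1/p}}\,\|g\|_{L^p(B(z,13s))}.\qedhere
\]
\end{proof}

\subsection{Averages near a connected set}

\begin{lemma}[after Heinonen and Koskela]\label{lem:point}
Let $r$ be tame, and let $E$ be a connected set with $a\in E\not\subset B(a,r)$.
Then there is $z\in E\cap B(a,r)$ such that
\[
	\theta^-(r)^{1/p}\,|u(z)-u_{B(z,r)}|\lesssim\|g\|_p .
\]
\end{lemma}
\begin{proof}
Let $r_k:=2^{-k}r$ for $k\ge0$, and let $z\in G$.
For any points $x_k\in B(z,r_k)$, the geodesics $[x_k,x_{k+1}]$ concatenate to a rectifiable curve from $x_0$ to $z$.
Hence $|u(z)-u(x_0)|\le\sum_k\ell(x_k,x_{k+1})$.
Choose the $x_k$ independently and uniformly at random, and take expectations.
By Lemma~\ref{lem:segment},
\begin{equation}\label{eq:chain}
	\theta^-(r)^{1/p}\,|u(z)-u_{B(z,r)}|\lesssim\sum_{k\ge0}\|g\|_{L^p(B(z,13r_k))}.
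\end{equation}
If $d(a,z)=t$, then $B(z,13r_k)$ lies in the shell $S_k(t):=\{y:|d(a,y)-t|<13r_k\}$.
A given point belongs to $S_k(t)$ only for $t$ in an interval of length $26r_k$.
So, by Hölder and Fubini,
\[
	\frac1r\int_0^r\sum_{k\ge0}\|g\|_{L^p(S_k(t))}\did t
	\le\sum_{k\ge0}(26\cdot2^{-k})^{1/p}\,\|g\|_p\lesssim\|g\|_p .
\]
Pick $t\in(0,r)$ at which the integrand does not exceed its mean.
Since $E$ is connected, it contains a point $z$ with $d(a,z)=t$.
Apply \eqref{eq:chain} to this point.
\end{proof}

\subsection{Averages of compactly supported functions}

\begin{lemma}\label{lem:infinity}
If $p<N$ and $u$ has compact support, then $u_{B(z,1)}\lesssim\|g\|_p$ for all $z\in G$.
\end{lemma}
\begin{proof}
If $G$ is not unimodular, fix $h$ with $\lambda(h)\le1/2$.
By \eqref{eq:translate}, we have $\frac12\|u\|_p\le\|u-u(\cdot\,h)\|_p\lesssim\|g\|_p$, and the claim follows from Hölder's inequality.

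If $G$ is unimodular, set $A_kv(x):=v_{B(x,2^k)}=\fint_{B(1,2^k)}v(xh)\did\mu(h)$.
Hölder's inequality and \eqref{eq:translate} give, respectively,
\[
	\sup|A_kv|\le V(2^k)^{-1/p}\|v\|_p
	\qquad\text{and}\qquad
	\|u-A_{k+1}u\|_p\le2^{k+1}\|g\|_p .
\]
Writing $A_ku=A_k(A_{k+1}u)+A_k(u-A_{k+1}u)$, we obtain
\[
	\sup A_ku\le\sup A_{k+1}u+2\,\theta(2^k)^{-1/p}\|g\|_p .
\]
Since $u\in L^p(G)$, we have $\sup A_ku\to0$.
Therefore $\sup A_0u\le2\|g\|_p\sum_{k\ge0}\theta(2^k)^{-1/p}$.
The series converges by \ref{V2}, because $p<N$.
\end{proof}

\section{Conformal type}

\subsection{Two estimates of capacity}

\begin{proposition}[Loewner estimate]\label{prop:loewner}
Let $r$ be tame.
Let $E,F$ be connected sets with $a\in E\not\subset B(a,r)$, $b\in F\not\subset B(b,r)$, and $d(a,b)\le8r$.
Then $\capacity_p(E;F)\gtrsim\theta^-(r)$.
\end{proposition}
\begin{proof}
Let $u$ equal $1$ on $E$ and $0$ on $F$, with upper gradient $g\in L^p(G)$.
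Take $z\in E$ and $z'\in F$ from Lemma~\ref{lem:point}, so that $d(z,z')\le10r$.
Then
\[
	1\le|u(z)-u_{B(z,r)}|+|u_{B(z,r)}-u_{B(z',r)}|+|u_{B(z',r)}-u(z')| .
\]
Bounding the middle term by Lemma~\ref{lem:segment}, we get $\theta^-(r)^{1/p}\lesssim\|g\|_p$.
\end{proof}

\begin{lemma}\label{lem:annulus}
For all $x\in G$, $s>0$, and integers $k\ge1$,
\[
	\capacity_p(\bar B(x,s))
	\le\capacity_p\bigl(\bar B(x,s);G\setminus B(x,2^ks)\bigr)
	\le\Bigl(\frac2k\Bigr)^p\sum_{j=1}^k\theta(2^js).
\]
\end{lemma}
\begin{proof}
The first inequality holds because closed balls are compact.
Let $\chi$ equal $1$ on $[0,s]$, decrease affinely by $1/k$ on $[2^{j-1}s,2^js]$ for $1\le j\le k$, and vanish afterwards.
Since $d(x,\cdot)$ is $1$-Lipschitz, $\chi(d(x,\cdot))$ has an upper gradient that equals $2/(k2^js)$ on the annulus $\{2^{j-1}s<d(x,\cdot)<2^js\}$ and vanishes outside these $k$ annuli.
The $j$-th annulus has measure at most $V(2^js)$.
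\end{proof}

\subsection{Volume growth VS parabolic dimension}

\begin{proposition}\label{prop:type}
The group $G$ is $p$-parabolic if $p>1$ and $p\ge N$, and it is not $p$-parabolic if $1\le p<N$.
In particular, $\dimpar(G)=N$.
\end{proposition}
\begin{proof}
In the first case $\theta$ is bounded on $[1,\infty)$.
For $s\ge1$, Lemma~\ref{lem:annulus} then gives $\capacity_p(\bar B(x,s))\lesssim k^{1-p}$ for all $k$.
In the second case, Lemma~\ref{lem:infinity} gives $\capacity_p(\bar B(x,1))>0$.
\end{proof}

Thus, when $Q>1$, the group is hyperbolic exactly when some compact set has positive $Q$-capacity.
When $Q=1$, the group is the real line, and $N=1$.

\section{The parabolic case}

\subsection{A two-point inequality}
The next proposition makes no assumption on the conformal type.

\begin{proposition}\label{prop:twopoint}
Let $p\ge1$, and let $f:G_1\to G_2$ be a homeomorphism with $\capacity_p(E;F)\le K\capacity_p(f(E);f(F))$ for all $E,F\subset G_1$.
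For distinct $x,x'\in G_1$, set $r:=d(x,x')$ and $R:=d(f(x),f(x'))$.
If $r$ is tame for $G_1$, then
\[
	\theta_1^-(r)\lesssim\theta_2(R).
\]
\end{proposition}
\begin{proof}
\emph{The first plate.}
Cut a geodesic from $f(x)$ to $f(x')$ into four arcs of length $R/4$, with consecutive endpoints $f(x_0),\dots,f(x_4)$, where $x_0=x$ and $x_4=x'$.
By the triangle inequality, there is a least $i$ with $d(x_i,x_{i+1})\ge r/4$.
The point $a:=x_i$ is within $3r/4$ of $x$, hence within $2r$ of both $x$ and $x'$.
Let $m$ be the midpoint of the arc from $f(x_i)$ to $f(x_{i+1})$, and let $E$ be the preimage of this arc.
Then $E$ is connected,
\[
	a\in E\not\subset B(a,r/4),
	\qquad\text{and}\qquad
	f(E)\subset\bar B(m,R/8).
\]

\emph{The second plate.}
Choose $b\in\{x,x'\}$ with $d(f(b),m)\ge R/2$.
Since $G_2$ is unbounded, geodesic, and homogeneous, for every $T>0$ there is an isometric embedding $\sigma:[-T,T]\to G_2$ with $\sigma(0)=f(b)$.
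Take $T$ so large that $\sigma(\pm T)$ lie outside the compact set $f(\bar B(b,r))$.
One of the halves $\sigma([-T,0])$ and $\sigma([0,T])$ misses $B(m,R/4)$.
Indeed, if $\sigma(-s)$ and $\sigma(t)$ were in this ball, with $s,t\ge0$, then we would have both $s,t>R/4$ and $s+t<R/2$.
Let $F$ be the preimage of such a half.
Then $F$ is connected,
\[
	b\in F\not\subset B(b,r/4),
	\qquad\text{and}\qquad
	f(F)\subset G_2\setminus B(m,R/4).
\]

Since $d(a,b)\le2r$, Proposition~\ref{prop:loewner} applies with radius $r/4$.
Together with Lemma~\ref{lem:annulus} for $k=1$, it gives
\[
	\theta_1^-(r)\le\theta_1^-(r/4)
	\lesssim\capacity_p(E;F)
	\lesssim\capacity_p(f(E);f(F))
	\le2^p\theta_2(R/4)\le8^p\theta_2(R).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:hausdorff}
If $f:G_1\to G_2$ is quasi-conformal, then $Q_1=Q_2$.
In particular, $f^{-1}$ is quasi-conformal.
\end{corollary}
\begin{proof}
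By \eqref{eq:qc}, Proposition~\ref{prop:twopoint} applies to both $f$ and $f^{-1}$ with $p=Q_1$.
For $s\le1$ we have $\theta_1(s)\asymp1$ and $\theta_2(s)\asymp s^{Q_2-Q_1}$.
Let $x'\to x$, so that $r,R\to0$.
The inequality for $f$ reads $1\lesssim R^{Q_2-Q_1}$, so $Q_2\le Q_1$.
Then $\theta_2^-(R)\asymp R^{Q_2-Q_1}$, and the inequality for $f^{-1}$ reads $R^{Q_2-Q_1}\lesssim1$.
Hence $Q_2=Q_1$.
\end{proof}

From now on, $Q$ denotes the common Hausdorff dimension, and $p=Q$.

\subsection{QC implies QI for strictly parabolic groups}

\begin{theorem}\label{thm:par}
Let $f:G_1\to G_2$ be quasi-conformal, and assume $N_1,N_2\le Q$.
Then $N_1=N_2$.
If $N_1<Q$, then $f$ is a quasi-isometry.
\end{theorem}
\begin{proof}
All radii are tame for both groups, and $\theta_j^-(s)\asymp\theta_j(s)\asymp(1+s)^{N_j-Q}$ for all $s>0$.
Proposition~\ref{prop:twopoint}, applied to $f$ and $f^{-1}$, gives \eqref{eq:intro}, that is,
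\[
	\bigl(1+d(x,x')\bigr)^{Q-N_1}\asymp\bigl(1+d(f(x),f(x'))\bigr)^{Q-N_2},
	\qquad\forall x,x'\in G_1 .
\]
Both groups are unbounded, so if one exponent vanishes, then so does the other.
If both exponents are positive, then a bound on either distance gives a bound on the other, and Lemma~\ref{lem:coarse} applies.
\end{proof}

\section{The hyperbolic case}

\begin{theorem}\label{thm:hyp}
Let $f:G_1\to G_2$ be quasi-conformal, and assume $N_2>Q$.
Then $f$ is a quasi-isometry and $N_1=N_2$.
\end{theorem}
\begin{proof}
The group $G_2$ is not the real line, so $Q>1$.
Let $E\subset G_2$ be a connected set containing two points at distance at least $1$.
Let $u:G_2\to[0,1]$ have compact support, equal $1$ on $E$, and have upper gradient $g\in L^Q(G_2)$.
Since $\theta_2^-(1)>0$, Lemmas~\ref{lem:point} and~\ref{lem:infinity} give, for some $z\in E$,
\[
	1\le|u(z)-u_{B(z,1)}|+u_{B(z,1)}\lesssim\|g\|_Q .
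\]
So $\capacity_Q(E)\gtrsim1$.
Taking $E=f(\bar B(x,s))$, we find $c>0$, independent of $x\in G_1$ and $s>0$, such that
\begin{equation}\label{eq:hyp}
	\operatorname{diam}f(\bar B(x,s))\ge1
	\quad\Longrightarrow\quad
	\capacity_Q(\bar B(x,s))\ge c .
\end{equation}
On the other hand, $\capacity_Q(\bar B(x,2^{-k}))\lesssim k^{1-Q}$ by Lemma~\ref{lem:annulus} and \ref{V1}.
Hence there is $k$ such that $f$ sends points at distance at most $2^{-k}$ to points at distance at most $1$.

For large $s$, \eqref{eq:hyp} shows that $G_1$ is not $Q$-parabolic, so $N_1>Q$ by Proposition~\ref{prop:type}.
The same argument therefore applies to $f^{-1}$, and Lemma~\ref{lem:coarse} concludes the proof.
\end{proof}

\section{Geodesic Lie groups}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $f:G_1\to G_2$ be a quasi-conformal map between non-compact geodesic Lie groups.
Then
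\[
	Q_1=Q_2
	\qquad\text{and}\qquad
	\dimpar(G_1)=N_1=N_2=\dimpar(G_2).
\]
If $N_1\ne Q_1$, then $f$ is a quasi-isometry, with constants that depend only on $G_1$, $G_2$, and the constant $K$ in \eqref{eq:qc}.
\end{theorem}
\begin{proof}
We have $Q_1=Q_2=Q$ by Corollary~\ref{cor:hausdorff}, and $\dimpar(G_j)=N_j$ by Proposition~\ref{prop:type}.
If $N_1,N_2\le Q$, apply Theorem~\ref{thm:par}.
Otherwise, apply Theorem~\ref{thm:hyp} to $f$ or to $f^{-1}$.
In both proofs, the numbers $\epsilon$ and $M$ used in Lemma~\ref{lem:coarse} depend only on $G_1$, $G_2$, and $K$.
\end{proof}

This proves Theorem~\ref{thm:intro}.

\subsection{The nilpotent case}\label{subs:nil}
A homeomorphism $f$ is \emph{metrically quasi-conformal} if
\[
	\sup_x\ \limsup_{r\to0}
	\frac{\sup\{d(f(x),f(x')):d(x,x')<r\}}{\inf\{d(f(x),f(x')):d(x,x')\ge r\}}<\infty .
\]
This condition passes to lifts between universal covers.
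As in \cite{FLNOP}, we rely on the following results, none of which was used above.
\begin{enumerate}[label=(\alph*)]
\item\label{Fa}
Geodesic Lie groups related by a metrically quasi-conformal map have the same Hausdorff dimension $Q$ \cite[Corollary~6.4]{MM}.
If $Q>1$, the map satisfies \eqref{eq:qc}; see \cite[Theorems~9.8 and~9.10]{HKST} and \cite[Proposition~2.17]{HK}.
\item\label{Fb}
Carnot groups related by a metrically quasi-conformal map are isomorphic through a bi-Lipschitz isomorphism \cite[Theorem~2]{Pan89}.
\item\label{Fc}
Let $G$ be a simply connected nilpotent geodesic Lie group.
Let $\frk g=\frk g^1\supset\frk g^2\supset\cdots$ be the lower central series of its Lie algebra.
Let $W_1\subset\frk g$ be the bracket-generating subspace that defines the distance, and set $W_{k+1}:=[W_1,W_k]$.
Then
\[
	Q=\sum_{k\ge0}\operatorname{codim}(W_1+\dots+W_k)
	\qquad\text{and}\qquad
	N=\sum_{k\ge0}\dim\frk g^{k+1};
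\]
see \cite{NSW,Gui,LD}.
By definition, $G$ is a \emph{Carnot group} if $\frk g=\bigoplus_kW_k$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~8.14]{FLNOP}}]\label{thm:nil}
Let $f:G_1\to G_2$ be a metrically quasi-conformal map between nilpotent geodesic Lie groups.
Then $f$ is a quasi-isometry, or $G_1$ and $G_2$ are bi-Lipschitz isomorphic Carnot groups.
\end{theorem}
\begin{proof}
The claim is trivial if the groups are compact or are lines.
By \ref{Fa} and Theorem~\ref{thm:main}, we may thus assume $N_1=N_2=Q>1$.

Suppose that the groups are simply connected.
In each of them, the $W_j$ span $\frk g$ and $W_j\subset\frk g^j$, so $(W_1+\dots+W_k)+\frk g^{k+1}=\frk g$ for all $k$.
By \ref{Fc}, the equality $N=Q$ forces $(W_1+\dots+W_k)\cap\frk g^{k+1}=\{0\}$ for all $k$.
Hence both groups are Carnot groups, and \ref{Fb} applies.

Otherwise, lift $f$ to a map $\tilde f:\tilde G_1\to\tilde G_2$ between the universal covers, endowed with the lifted distances and measures.
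The kernel $Z$ of $\tilde G_1\to G_1$ is infinite, because it is non-trivial and $\tilde G_1$ is torsion-free.
Each point of $B(1,r)\subset G_1$ has at least $n(r):=\#\{z\in Z:|z|<r\}$ lifts in $B(1,2r)\subset\tilde G_1$.
So $\tilde V_1(2r)\ge n(r)V_1(r)$ with $n(r)\to\infty$, and hence $\tilde N_1>Q$.
By \ref{Fa} and Theorem~\ref{thm:main}, $\tilde f$ is a quasi-isometry.
The covering maps are $1$-Lipschitz, and every pair of points lifts to a pair at the same distance.
Therefore $f$ is a quasi-isometry as well.
\end{proof}

\end{document}
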